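\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[linktocpage]{hyperref}
\numberwithin{equation}{section}
\numberwithin{subsection}{section}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand\cA{\mathcal{A}}
\newcommand\cD{\mathcal{D}}
\newcommand\cH{\mathcal{H}}
\newcommand\cK{\mathcal{K}}
\newcommand\cM{\mathcal{M}}
\newcommand\cS{\mathcal{S}}
\newcommand\cX{\mathcal{X}}
\newcommand\CC{\mathbb{C}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\be{\mathbf{e}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Picard groups on moduli of K3 surfaces via Fourier expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
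We give a short proof of the theorem of Greer, Li and Tian on generators and bases of $\Pic_\QQ(\cK_g)$, where $\cK_g$ is the moduli space of quasi-polarized K3 surfaces of genus $g\leq 10$ or $g=12$. The main step shows that a primitive square integrable harmonic $(1,1)$-form on $\cK_g$ is determined by one cusp form of weight $21/2$, which can be read from its Fourier expansion. This step does not depend on $g$, so it proves the Noether-Lefschetz conjecture in every genus. It uses neither Mukai models nor the classification of automorphic representations.
\end{abstract}
\maketitle

\section{Introduction}

For curves of genus $g\geq 3$, Harer \cite{Ha83} determined the rational Picard group of $\cM_g$ by computing its second homology: the Hodge class is a basis. The moduli space $\cK_g$ of primitively quasi-polarized complex K3 surfaces $(S,L)$ with $L^2=2g-2$ has many more divisor classes, and its Picard number is unbounded in $g$ (cf.~\cite{OG86}).

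The natural divisors on $\cK_g$ are the {\it Noether-Lefschetz (NL) divisors}. For $d\in\ZZ$ and $n\in 2\ZZ$ with $d^2>(2g-2)n$, write $D^g_{d,n}$ for the locus where $L$ belongs to a basis $L,\beta$ of a primitive sublattice of $\Pic(S)$ with Gram matrix
\[
\begin{pmatrix}2g-2&d\\ d&n\end{pmatrix}.
\]
Maulik and Pandharipande \cite{MP13} conjectured that these divisors span $\Pic_\QQ(\cK_g)$. We give a new proof of the following result.

\begin{theorem}\label{main}
For every $g\geq 2$, the NL divisors span $\Pic_\QQ(\cK_g)$. For $6\leq g\leq 10$, the following sets are bases:
\begin{itemize}
\item $g=6$: $\{D^6_{0,-2},\ D^6_{5,2},\ D^6_{k,0}\ (1\leq k\leq 4)\}$;
\item $g=7$: $\{D^7_{0,-2},\ D^7_{5,2},\ D^7_{6,2},\ D^7_{k,0}\ (1\leq k\leq 4)\}$;
\item $g=8$: $\{D^8_{0,-2},\ D^8_{6,2},\ D^8_{7,2},\ D^8_{k,0}\ (1\leq k\leq 4)\}$;
\item $g=9$: $\{D^9_{0,-2},\ D^9_{6,2},\ D^9_{7,2},\ D^9_{k,0}\ (1\leq k\leq 5)\}$;
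\item $g=10$: $\{D^{10}_{0,-2},\ D^{10}_{7,2},\ D^{10}_{8,2},\ D^{10}_{9,4},\ D^{10}_{k,0}\ (1\leq k\leq 5)\}$.
\end{itemize}
The space $\Pic_\QQ(\cK_{12})$ has dimension $11$ and is spanned by
\[
\{D^{12}_{0,-2},\ D^{12}_{7,2},\ D^{12}_{8,2},\ D^{12}_{9,2},\ D^{12}_{10,4},\ D^{12}_{11,4},\ D^{12}_{k,0}\ (1\leq k\leq 6)\}.
\]
\end{theorem}

For $g\leq 10$ and $g=12$, this is the main theorem of Greer, Li and Tian \cite{GLT15}. Their proof goes through projective models, Mukai's description of Brill-Noether general K3 surfaces, and geometric invariant theory, with separate arguments for $g\leq 5$ and $g=12$. Bergeron, Li, Millson and Moeglin \cite{BLMM17} then proved the conjecture for all $g$, using Arthur's endoscopic classification and the theta correspondence (see also \cite{LY26}). Starting from their theorem, Peterson \cite{Pe15} computed bases by machine, and Barros, He and Kiefer \cite{BHK26} showed that the NL divisors of discriminant at most $4g-4$ generate.

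We replace both proofs of the conjecture by a direct computation. Borcherds and Bruinier showed that the NL divisors span a space of dimension $1+\dim\cS$, where $\cS$ is a space of cusp forms of weight $21/2$. Their theorem, which is also the source of the ranks in \cite{GLT15} and \cite{BLMM17}, says nothing about other divisors. What has to be proved is the upper bound
\begin{equation}\label{bound}
\dim\Pic_\QQ(\cK_g)\leq 1+\dim\cS .
\end{equation}
To obtain it, we represent a divisor class by a harmonic form and expand this form at a cusp. Each Fourier coefficient satisfies Bessel's equation, and only vectors of {\it negative} square contribute. Among these, the primitive vectors of given square and discriminant class form a single orbit. So the primitive coefficients already occur in the first Fourier-Jacobi coefficient, where they form an element of $\cS$, and they determine the harmonic form.

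Several ideas come from the theory of the Saito-Kurokawa lift. That primitive coefficients determine a holomorphic Siegel form was observed by Zagier \cite{Za81}. The limit in Proposition \ref{modular} is a version of Kohnen's limit process (cf.~\cite{BRR12}). The differential equations in Proposition \ref{fourier} are Hua's equations (cf.~\cite{JK80}), and for harmonic forms already known to be theta lifts the Fourier expansion is computed in \cite[Chapter 5]{Br02}. For Siegel threefolds, generation by special divisors was obtained through theta lifting by Weissauer \cite{We92} and by He and Hoffman \cite{HH12}.

\section{Geometry of the period space}

In this section we fix coordinates on the period domain, recall the theorem of Borcherds and Bruinier, and prove a lemma on lattices. We put $l=g-1$ and $\be(x)=e^{2\pi ix}$.

\subsection{Preliminary}\label{prelim}
Let $K=E_8^{\oplus2}\oplus\langle 2l\rangle$, a positive definite lattice of rank $17$, and write $Q(x)=\frac12(x,x)$. Let $U$ be the hyperbolic plane, $M=U\oplus K(-1)$ and $\Lambda=U\oplus M$. The three discriminant groups are identified with $\ZZ/2l$, and $Q(\mu)\equiv\mu^2/4l \bmod \ZZ$. We write vectors of $M_\CC$ as
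\[
Z=X+iY=(\tau,z,\sigma),\qquad Z\cdot Z=2\tau\sigma-2Q(z),
\]
and set $v=\operatorname{Im}\tau$, $y=\operatorname{Im}z$, $N=Y\cdot Y$ and $q=\be(\tau)$. Let $C\subset M_\RR$ be the cone $\{N>0,\ v>0\}$. The map $Z\mapsto[1,-\frac12Z\cdot Z;Z]$ identifies the tube $\cD=M_\RR+iC$ with the period domain of $\Lambda$. The Torelli theorem gives $\cK_g\cong\Gamma\backslash\cD$, where $\Gamma\subset O(\Lambda)$ consists of the isometries that preserve $\cD$ and act trivially on $\Lambda^\vee/\Lambda$. The group $\Gamma$ contains
\begin{itemize}
\item the translations by $M$;
\item the group $G$ of isometries of $M$ that preserve $C$ and act trivially on $M^\vee/M$;
\item the map $\iota(\tau,z,\sigma)=(-1/\tau,\ z/\tau,\ \sigma-Q(z)/\tau)$;
\item the reflection exchanging the two isotropic generators of the first summand $U$.
\end{itemize}

\subsection{Heegner divisors}\label{heegner}
For $\mu\in\ZZ/2l$ and $0<m\in Q(\mu)+\ZZ$, let $H_{m,\mu}$ be the $\QQ$-divisor on $\cK_g$ whose pullback to $\cD$ is $\sum\lambda^\perp$, summed over $\lambda\in\mu+\Lambda$ with $\lambda^2=-2m$. The vectors in this sum that are primitive in $\Lambda^\vee$ form one $\Gamma$-orbit, by Eichler's criterion \cite[Proposition 3.3]{GHS09}. Projecting $\beta$ to $L^\perp$ shows that the irreducible divisor they define is $D^g_{d,n}$, where
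\[
\mu\equiv\pm d,\qquad m=\frac{d^2}{4l}-\frac n2 .
\]
In particular, $H_{m,\mu}$ is a combination of NL divisors.

The theta functions $\theta_\mu(\tau,z)=\sum_{x\in\mu+K}\be\bigl(Q(x)\tau-(x,z)\bigr)$ are linearly independent as functions of $z$. The vector $\theta=(\theta_\mu)$ satisfies
\begin{equation}\label{theta}
\theta(-1/\tau,z/\tau)=\tau^{17/2}\,\be(Q(z)/\tau)\,\rho_S\,\theta(\tau,z),
\end{equation}
where $\rho_S$ is the unitary matrix by which the inversion acts in the Weil representation $\rho$ of $K$. A modular form of weight $21/2$ and type $\rho$ is a vector $f=(f_\mu)$ of holomorphic functions with
\[
f(-1/\tau)=\tau^{21/2}\rho_Sf(\tau),\qquad f_\mu=\sum_{0\leq m\in Q(\mu)+\ZZ}c_{m,\mu}(f)\,q^m .
\]
It automatically satisfies $f_\mu=f_{-\mu}$. Let $\cA$ be the space of such forms with $c_{0,\mu}(f)=0$ for all $\mu\neq0$, and let $\cS\subset\cA$ be the space of cusp forms. The Eisenstein series shows that $\dim\cA=1+\dim\cS$.

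\begin{theorem}[Borcherds \cite{Bo99}, McGraw \cite{Mc03}, Bruinier \cite{Br02,Br14}]\label{BB}
There is an injective linear map $\cA^\vee\to\Pic(\cK_g)\otimes\CC$ that sends $c_{m,\mu}$ to $H_{m,\mu}$ for $m>0$ and $c_{0,0}$ to the negative of the Hodge class.
\end{theorem}

\subsection{Vectors of negative square}
The next lemma explains why a modular form in one variable can record all the primitive Fourier coefficients.

\begin{lemma}\label{orbit}
Two primitive vectors $\lambda,\lambda'\in M^\vee$ with $\lambda^2=\lambda'^2<0$ and $\lambda\equiv\lambda' \bmod M$ lie in the same $G$-orbit. This orbit contains a vector of the form $(1,x,k)$.
\end{lemma}

\begin{proof}
We use two results of Nikulin \cite[Theorem 1.14.4, Corollary 1.13.5]{Ni79}. An even lattice of signature $(1,1)$ has a unique primitive embedding into $\Pi=U^{\oplus2}\oplus E_8(-1)^{\oplus2}$, up to $O(\Pi)$. An indefinite even lattice splits off $U$ if its rank exceeds the number of generators of its discriminant group by at least $3$.

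Write $M=h^\perp\subset\Pi$ with $h$ primitive of square $2l$. Orthogonal projection identifies $\Pi/\ZZ h$ with $M^\vee$. As $\lambda\equiv\lambda'$, we can choose lifts $\beta,\beta'\in\Pi$ with $\beta\cdot h=\beta'\cdot h$, and then $\beta^2=\beta'^2$. The lattices $\langle h,\beta\rangle$ and $\langle h,\beta'\rangle$ are primitive of signature $(1,1)$. So some isometry of $\Pi$ fixes $h$ and sends $\beta$ to $\beta'$. It acts trivially on $M^\vee/M$ and sends $\lambda$ to $\lambda'$. If it exchanges $C$ and $-C$, compose it with the involution that is $-1$ on a summand $U$ of $\langle h,\beta'\rangle^\perp$ and $+1$ on $U^\perp$.

For the last assertion, take $x\in K^\vee$ in the class of $\lambda$ and $k=Q(x)+\lambda^2/2$.
\end{proof}

\section{Harmonic forms on $\cK_g$}

This section proves the bound \eqref{bound}.

\subsection{Harmonic representatives}\label{frames}
The invariant K\"ahler form $\omega$ on $\cD$ is a multiple of $i\partial\bar\partial\log N$, and its volume form is a multiple of $N^{-19}dX\,dY$. Identify the holomorphic tangent space at $Z$ with $M_\CC$. Put $u_0=Y$, and choose real vectors $u_1,\dots,u_{18}\in Y^\perp$ with $u_j\cdot u_k=-N\delta_{jk}$. We scale $\omega$ so that
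\begin{equation}\label{frame}
(u_0,\ iu_1,\ \dots,\ iu_{18})
\end{equation}
is a unitary frame. For $\xi\in M_\RR$ we have
\begin{equation}\label{radius}
\sum_{j=1}^{18}(\xi\cdot u_j)^2=(\xi\cdot Y)^2-\xi^2N .
\end{equation}
Let $\cH$ be the space of $\Gamma$-invariant harmonic $(1,1)$-forms on $\cD$ that are square integrable modulo $\Gamma$. Since the metric is complete, these forms are closed (cf.~\cite[\S\S32, 35]{dR84} for the $L^2$ Hodge theory used here).

\begin{lemma}\label{harmonic}
We have $\dim\Pic_\QQ(\cK_g)\leq\dim\cH$.
\end{lemma}

\begin{proof}
Let $\Gamma'\subset\Gamma$ be a neat normal subgroup of finite index, and let $\overline\cX$ be a smooth projective toroidal compactification of $\cX=\Gamma'\backslash\cD$ (cf.~\cite{AMRT}). Pullback along the finite map $\cX\to\cK_g$ is injective on $\Pic_\QQ$. By Kazhdan's theorem \cite{Ka67}, $H^1(\cX,\QQ)=0$. Hence $H^1(\overline\cX,\QQ)=0$, and $c_1$ is injective on $\Pic_\QQ(\overline\cX)$. The kernel of $H^2(\overline\cX,\QQ)\to H^2(\cX,\QQ)$ is spanned by the boundary divisors. So $c_1$ embeds $\Pic_\QQ(\cK_g)$ in $H^2(\cX,\QQ)$, and every class in the image is represented by a closed $(1,1)$-form $\psi$ that is smooth on $\overline\cX$.

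We claim that $\psi$ is square integrable. By construction, each point of $\overline\cX$ has a neighborhood with coordinates $\be(z_1),\dots,\be(z_{19})$. Here $Z=\sum z_jv_j$ is the tube coordinate at some zero-dimensional cusp, the basis vectors $v_j$ lie in $\overline C$, and $Y=Y_0+\sum t_jv_j$ with $Y_0\in C$ fixed and $t_j\geq0$. The coefficients of $\psi$ with respect to $dz_j\wedge d\bar z_k$ are bounded, so $|\psi|^2=O(|Y|^4)$ by \eqref{radius}. For $j\ne k$, the numbers $Y_0^2$, $Y_0\cdot v_j$ and $v_j\cdot v_k$ are positive, so $N\geq c(1+t_j)(1+t_k)$ for some $c>0$. The integral of $|\psi|^2$ over the region $t_1\geq\dots\geq t_{19}$ is therefore at most a constant times
\[
\int_0^\infty\!\!\int_0^\infty(1+t_1)^{4-19}(1+t_2)^{-19}\,t_2^{17}\,dt_1\,dt_2<\infty .
\]
The other orderings are treated in the same way, and the claim follows.

On a complete K\"ahler manifold, a closed square integrable form is cohomologous to its harmonic projection, which has the same type. Averaging this projection over $\Gamma/\Gamma'$ gives an element of $\cH$ in the class of $\psi$.
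\end{proof}

The frame \eqref{frame} is unitary, and in it the quadratic form $Z\cdot Z$ is a multiple of the sum of squares. Two frames with these properties differ by an element of $U(1)\cdot O(19)$. Automorphisms of $\cD$ permute such frames, because they preserve the conformal structure of the quadric containing $\cD$. Thus the matrix of a $(1,1)$-form is well defined up to conjugation by $O(19)$, and it splits invariantly into a {\it scalar}, a {\it skew} and a {\it symmetric traceless} part. Let $\cH_0\subset\cH$ be the subspace of forms that are symmetric traceless at every point.

\begin{lemma}\label{split}
We have $\cH=\CC\omega\oplus\cH_0$.
\end{lemma}

\begin{proof}
The three projections are invariant tensors on a symmetric space, so they are parallel and commute with the Laplacian \cite{Ch57}. Each part of a form in $\cH$ therefore lies in $\cH$, and is closed. A closed form $\phi\,\omega$ has $\phi$ constant. Let $\beta=(\beta_{ab})$ be closed and skew. As $\partial\beta=0$, the tensor $\nabla_c\beta_{ab}$ is symmetric in $c,a$. It is also skew in $a,b$, so it vanishes. In the same way $\bar\partial\beta=0$ gives $\nabla_{\bar c}\beta_{ab}=0$. So $\beta$ is parallel. The holonomy group contains $SO(19)$, which fixes no nonzero skew matrix, and hence $\beta=0$.
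\end{proof}

\subsection{Fourier coefficients}
Fix $\alpha\in\cH_0$. Since $\alpha$ is invariant under $M$, it has an expansion $\alpha=\sum_{\lambda\in M^\vee}\alpha_\lambda$, where $\alpha_\lambda$ depends on $X$ through the factor $\be(\lambda\cdot X)$. Each $\alpha_\lambda$ is a weighted average of translates of $\alpha$, so it is closed and symmetric traceless. For $\lambda\neq0$ put
\[
\xi=2\pi\lambda,\qquad \delta=\xi^2,\qquad s=\xi\cdot Y,\qquad r=\sqrt{s^2-\delta N}.
\]
By \eqref{radius}, $r>0$ unless $Y$ is proportional to $\lambda$.

\begin{proposition}\label{fourier}
If $\lambda\neq0$ and $\lambda^2\geq0$, then $\alpha_\lambda=0$. If $\lambda^2<0$, there is a constant $c(\lambda)$ such that $\alpha_\lambda(a,\bar b)=c(\lambda)\,\Phi(a,b)\,\be(\lambda\cdot X)$ for all $a,b\in M_\RR$, where
\begin{equation}\label{Phi}
\begin{aligned}
\Phi(a,b)={}&P\,(\xi\cdot a)(\xi\cdot b)+2(R_s+R)(Y\cdot a)(\xi\cdot b)+2(R_s-R)(\xi\cdot a)(Y\cdot b)\\
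&+4R_N\,(Y\cdot a)(Y\cdot b)+2R\ a\cdot b .
\end{aligned}
\end{equation}
Here $P$ and $R$ are the functions of $(s,N)$ given by
\begin{equation}\label{PR}
R=N^{17/2}\kappa(r),\qquad P=-2N^{19/2}\kappa'(r)/r,
\end{equation}
with $\kappa(r)=r^{-9}K_9(r)$, and subscripts denote partial derivatives. Moreover, $c(\lambda)$ is constant on $G$-orbits, and $\sum_\lambda|c(\lambda)|e^{-r}<\infty$ for every $Y\in C$.
\end{proposition}

\begin{proof}
{\bf Step 1: a potential.} Let $\lambda\ne0$. Contracting $\alpha_\lambda$ with a suitable real translation field and applying Cartan's formula gives $\alpha_\lambda=d\beta$, where $\beta$ also depends on $X$ through $\be(\lambda\cdot X)$. The part $\beta^{0,1}=\be(\lambda\cdot Z)\sum b_k(Y)\,d\bar Z_k$ is $\bar\partial$-closed. This means that $\sum b_k\,dY_k$ is closed, hence exact on the convex set $C$. The same argument with $\be(\lambda\cdot\bar Z)$ applies to $\beta^{1,0}$. So $\alpha_\lambda=4\partial\bar\partial\bigl(w(Y)\be(\lambda\cdot X)\bigr)$ for some function $w$. Equivalently, $\alpha_\lambda(a,\bar b)=\Phi(a,b)\be(\lambda\cdot X)$, where for the moment $\Phi$ denotes
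\[
\Phi(a,b)=(\partial_a-\xi\cdot a)(\partial_b+\xi\cdot b)\,w .
\]

{\bf Step 2: Bessel's equation.} In the frame \eqref{frame}, the conditions that $\alpha_\lambda$ be symmetric and traceless read
\[
\Phi(u_j,u_k)=\Phi(u_k,u_j),\qquad \Phi(u_0,u_j)+\Phi(u_j,u_0)=0,\qquad \sum_{i=0}^{18}\Phi(u_i,u_i)=0,
\]
for $j,k\geq1$. We work on the dense open set $r>0$. The first condition says that $dw\wedge ds$ vanishes on $Y^\perp=\ker dN$. The level sets of $(s,N)$ are connected, being spheres, horospheres or equidistant hypersurfaces in hyperbolic space. Hence $w$ is a function of $(s,N)$. The chain rule then gives \eqref{Phi} with $P=w_{ss}-w$ and $R=w_N$. Using \eqref{radius}, we find
\begin{align*}
\Phi(u_0,u_j)+\Phi(u_j,u_0)&=2(sP+2NR_s)\,\xi\cdot u_j,\\
\textstyle\sum_i\Phi(u_i,u_i)&=2s(sP+2NR_s)+N(4NR_N-34R-\delta P).
\end{align*}
So the other two conditions become
\[
sP+2NR_s=0,\qquad \delta P=4NR_N-34R .
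\]
Eliminating $P$ gives $(\delta\,\partial_s+2s\,\partial_N)(N^{-17/2}R)=0$. This vector field is nowhere zero and is tangent to the level curves of $r$, which are connected. Hence \eqref{PR} holds for some function $\kappa$ on $(0,\infty)$. The identity $P_N=R_{ss}-R$ now reads
\[
\kappa''+\frac{19}{r}\,\kappa'-\kappa=0 .
\]
So $\kappa$ is a combination of $r^{-9}K_9(r)$ and $r^{-9}I_9(r)$, where $K_9$ and $I_9$ are the modified Bessel functions. Also $\Phi(u_0,u_j)=2NR\ \xi\cdot u_j$, so \eqref{radius} gives
\begin{equation}\label{lower}
|\alpha_\lambda|\geq 2N^{19/2}\,r\,|\kappa(r)| .
\end{equation}

{\bf Step 3: growth.} Let $p\in M\cap\overline C$ be a nonzero isotropic vector, $V\subset C$ a closed ball, and $\Omega=V+\RR_{\geq0}\,p$. The points $X+iY$ with $X$ bounded and $Y\in\Omega$ lie in a Siegel set, which meets only finitely many of its $\Gamma$-translates \cite[\S15]{Bor69}. So $|\alpha|^2$ is integrable over them. Parseval's identity and \eqref{lower} give
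\[
\int_\Omega r^2|\kappa(r)|^2\,dY<\infty .
\]
If $\delta=0$, take $p$ proportional to $\lambda$. Then $r$ is constant along the rays $Y+\RR_{\geq0}\,p$, which forces $\kappa=0$. If $\delta\neq0$, take $p$ with $\lambda\cdot p\neq0$. Then $r\to\infty$ along these rays. As $I_9$ grows exponentially, $\kappa$ is a multiple of $r^{-9}K_9(r)$. If $\delta>0$, then $r$ vanishes at some point of $C$, and \eqref{lower} shows that $r\kappa(r)$ is bounded as $r\to0$. This again forces $\kappa=0$. The first two assertions follow.

The formula \eqref{Phi} involves only the bilinear form of $M$, so the $G$-invariance of $\alpha$ gives that of $c(\lambda)$. Finally, fix $Y$. Since $\alpha$ is smooth, $|\alpha_\lambda|$ decays faster than any power of a Euclidean norm $|\lambda|$. We have $r=O(|\lambda|)$ and $K_9(r)\geq K_{1/2}(r)=\sqrt{\pi/2r}\,e^{-r}$. So \eqref{lower} gives the convergence of $\sum|c(\lambda)|e^{-r}$.
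\end{proof}

\subsection{The first Fourier-Jacobi coefficient}
From now on let $a=(0,0,1)$, the tangent vector $\partial/\partial\sigma$, and put
\[
\alpha^{(j)}=\sum_{\lambda\cdot a=j}\alpha_\lambda .
\]
This is the $j$-th Fourier coefficient of $\alpha$ with respect to $\operatorname{Re}\sigma$. It is $\iota$-invariant, because $\iota$ commutes with translations in $\sigma$. By Lemma \ref{orbit}, for primitive $\lambda\in\mu+M$ with $\lambda^2=-2m<0$, the number $c(\lambda)$ depends only on $(m,\mu)$. Call it $c(m,\mu)$, and set
\[
f_\mu(\tau)=\sum_{0<m\in Q(\mu)+\ZZ}\overline{c(m,\mu)}\,q^m .
\]

\begin{proposition}\label{modular}
The vector $f=(f_\mu)$ belongs to $\cS$.
\end{proposition}

\begin{proof}
Let $b=(1,\ y/v,\ Q(y/v))$ and $t=\operatorname{Im}\sigma-Q(y)/v$. Then $a$ and $b$ are isotropic, $a\cdot b=1$, $Y=vb+ta$ and $N=2vt$. We compute
\[
\varphi(\tau,z)=\lim_{\operatorname{Im}\sigma\to\infty}\be(-\sigma)\,\alpha^{(1)}(a,\bar b).
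\]
For $\lambda=(1,x,k)$ with $m=Q(x)-k>0$, put
\[
T=2\pi t,\qquad A=2\pi vm,\qquad B=2\pi v\,Q(x-y/v).
\]
Then $\xi\cdot a=2\pi$, $v\,\xi\cdot b=B-A$ and $\delta N=-4AT$. Hence
\[
s=T+B-A,\qquad r^2=T^2+2T(A+B)+(A-B)^2,
\]
and \eqref{Phi} becomes
\[
\Phi(a,b)=(vT/\pi)^{17/2}\Bigl[(2r^2-4TB)\frac{\kappa'(r)}{r}+(19+2B-2A-2T)\,\kappa(r)\Bigr].
\]
As $T\to\infty$, the difference $r-T$ increases to $A+B$. Also $\kappa(r)\sim-\kappa'(r)\sim\sqrt{\pi/2}\;r^{-19/2}e^{-r}$. Therefore
\[
e^T\,\Phi(a,b)\longrightarrow c_0\,v^{17/2}e^{-A-B},
\]
where $c_0\neq0$ is an absolute constant. The numbers $T$, $|A-B|$ and $\sqrt{2TB}$ are at most $r$. So for $T\geq1$ we have, with absolute implied constants,
\[
|e^T\,\Phi(a,b)|\ll v^{17/2}(T/r)^{17/2}e^{T-r}\ll v^{17/2}e^{-r_1},
\]
where $r_1$ is the value of $r$ at $T=1$. Since $\sum|c(\lambda)|e^{-r_1}<\infty$, dominated convergence allows us to take the limit term by term. Now
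\[
\be(-\sigma)\,\be(\lambda\cdot X)\,e^{-T-A-B}=\be(\lambda\cdot Z-\sigma)\,e^{-2A}=\be\bigl(Q(x)\tau-(x,z)\bigr)\,\overline{q^m}.
\]
We obtain the absolutely convergent expansion
\begin{equation}\label{skew}
\varphi(\tau,z)=c_0\,v^{17/2}\sum_\mu\overline{f_\mu(\tau)}\,\theta_\mu(\tau,z).
\end{equation}
In particular, each $f_\mu$ is holomorphic on the upper half plane.

Write $z=x_1\tau+x_2$ with $x_1,x_2\in K_\RR$. Then $b=(1,x_1,Q(x_1))$ at $Z$, and $b=(1,-x_2,Q(x_2))$ at $\iota Z$. Differentiating $\iota$, we find $\iota_*a=a$ and $\iota_*b=\tau^{-2}b$. The invariance of $\alpha^{(1)}$ thus gives
\[
\varphi(-1/\tau,z/\tau)=\bar\tau^{\,2}\,\be(Q(z)/\tau)\,\varphi(\tau,z).
\]
Insert \eqref{skew} and \eqref{theta}, and note that $v$ is replaced by $v/|\tau|^2$. As $\rho_S$ is unitary and the $\theta_\mu$ are independent, we get $f(-1/\tau)=\tau^{2+17/2}\rho_Sf(\tau)$. Only positive powers of $q$ occur in $f$, so it is a cusp form.
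\end{proof}

\begin{proposition}\label{injective}
If $f=0$, then $\alpha=0$.
\end{proposition}

\begin{proof}
Suppose some $c(\lambda)$ is nonzero. Let $j\geq1$ be minimal such that $c(j\lambda_0)\neq0$ for some primitive $\lambda_0$. By Lemma \ref{orbit} we may assume $\lambda_0\cdot a=1$, so $\alpha^{(j)}\neq0$. If $\lambda\cdot a=j$, then $\lambda$ is a primitive vector times a divisor of $j$. By minimality, only vectors $\lambda\in jM^\vee$ contribute to $\alpha^{(j)}$.

It follows that, for $x\in\frac1jK$, the form $\alpha^{(j)}$ is invariant under the translation $\eta_x:z\mapsto z+x$. It is then also invariant under
\[
\iota^{-1}\eta_x\,\iota:(\tau,z,\sigma)\longmapsto\bigl(\tau,\ z+\tau x,\ \sigma+(z,x)+\tau Q(x)\bigr).
\]
The commutator of this map with $\eta_{x'}$ is the translation $\sigma\mapsto\sigma+(x,x')$. Choose $x,x'\in\frac1jE_8$ with $(x,x')=1/j^2$. The commutator fixes $\alpha^{(j)}$ and multiplies it by $\be(1/j)$. Hence $j=1$, which contradicts $f=0$.

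So $\alpha=\alpha_0$ is invariant under all translations by $M_\RR$. It is also invariant under their conjugates by the reflection in \S\ref{prelim}. These two opposite unipotent groups generate the identity component of $SO(2,19)$. Thus the matrix of $\alpha$ at each point commutes with $SO(19)$ and is scalar. Being traceless, it is zero.
\end{proof}

\section{Proof of the main theorem}

The map $\alpha\mapsto f$ is conjugate linear, so Propositions \ref{modular} and \ref{injective} give $\dim\cH_0\leq\dim\cS$. With Lemmas \ref{harmonic} and \ref{split}, this proves \eqref{bound}. By Theorem \ref{BB}, we conclude that
\begin{equation}\label{iso}
\cA^\vee\xrightarrow{\ \sim\ }\Pic(\cK_g)\otimes\CC .
\end{equation}
It remains to choose generators. For $0\leq d\leq l$, put
\[
k_d=\Bigl\lceil\frac{d^2}{4l}\Bigr\rceil,\qquad m_d=\frac{d^2}{4l}-k_d+1,\qquad H_d=H_{m_d,d},\qquad D_d=D^g_{d,\,2k_d-2}.
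\]
The indices $(m,\mu)$ with $0<m\leq1$ are exactly the pairs $(m_d,\pm d)$. Writing each vector as a multiple of a primitive one, we see from \S\ref{heegner} that
\begin{equation}\label{triangular}
H_d\in\QQ_{>0}\,D_d+\sum_{m_e\leq m_d/4}\QQ\,D_e .
\end{equation}
So the $H_d$ and the $D_d$ have the same span.

Let $J_{4,l}$ be the space of Jacobi forms $\phi=\sum a(k,d)q^k\zeta^d$ of weight $4$ and index $l$. Each $h\in E_8$ with $Q(h)=l$ gives an element $\phi_h=\sum_{x\in E_8}q^{Q(x)}\zeta^{(x,h)}$ of $J_{4,l}$ \cite[\S7]{EZ85}, and such an $h$ exists for every $l$. In the next lemma, the generating set and the relation attached to $\phi_h$ are those of \cite{BHK26}; the latter goes back to \cite{BKPS98}.

\begin{lemma}\label{relations}
The functionals $c_{m_d,d}$, $0\leq d\leq l$, span $\cA^\vee$. The linear relations among them and $c_{0,0}$ correspond bijectively to the forms $\phi\in J_{4,l}$, by
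\begin{equation}\label{relation}
\bigl(24a(0,0)+a(1,0)\bigr)\,c_{0,0}+\sum_{d=0}^{l}\varepsilon_d\,a(k_d,d)\,c_{m_d,d}=0,
\end{equation}
where $\varepsilon_0=\varepsilon_l=1$ and $\varepsilon_d=2$ otherwise. In particular, $\dim\cA=g+1-\dim J_{4,l}$.
\end{lemma}

\begin{proof}
We use two standard facts. First, the series $F_\mu=\sum_ka(k,\mu)q^{k-\mu^2/4l}$ identify $J_{4,l}$ with the modular forms of weight $7/2$ and type $\bar\rho$ \cite[Theorem 5.1]{EZ85}. Second, consider a finite sum $\sum_{m\geq0,\,\mu}b_{m,\mu}c_{m,\mu}$ with $b_{m,\mu}=b_{m,-\mu}$. By Serre duality \cite[Theorem 3.1]{Bo99}, it vanishes on all forms of weight $21/2$ and type $\rho$ if and only if the $b_{m,\mu}q^{-m}$ are the terms of nonpositive exponent of a weakly holomorphic form of weight $-17/2$ and type $\bar\rho$.

Let $\Delta=q-24q^2+\cdots$ be the cusp form of weight $12$. Applying the duality to $F/\Delta$ and restricting to $\cA$ gives \eqref{relation}. If this relation is trivial, then $F/\Delta$ is holomorphic of negative weight, so $\phi=0$. Conversely, a relation on $\cA$ among $c_{0,0}$ and the $c_{m_d,d}$ holds on all forms of weight $21/2$ after adding multiples of the $c_{0,\mu}$ with $\mu\neq0$. It therefore comes from a form of weight $-17/2$ with a pole of order at most $1$, and such a form is $F/\Delta$ with $F$ holomorphic.

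Now suppose $f\in\cA$ is killed by all the $c_{m_d,d}$. In the relation for $\phi_h$, the coefficient of $c_{0,0}$ is at least $24$, so $c_{0,0}(f)=0$. Then $f/\Delta$ is holomorphic of weight $-3/2$, and $f=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{iso}, \eqref{triangular} and Lemma \ref{relations}, the $g$ divisors $D_0,\dots,D_l$ span $\Pic_\QQ(\cK_g)$ for every $g\geq2$, and this space has dimension $g+1-\dim J_{4,l}$. The dimension formula for Jacobi forms (\cite[\S\S9--10]{EZ85}, \cite{SZ89}) reads
\[
\dim J_{4,l}=\sum_{d=0}^l\bigl(\dim M_{4+2d}(SL_2(\ZZ))-k_d\bigr).
\]
It gives the following values:
\begin{center}
\begin{tabular}{|l||c|c|c|c|c|c|}
\hline
$g$&6&7&8&9&10&12\\ \hline
$\dim J_{4,l}$&$7-6$&$9-8$&$11-9$&$13-11$&$15-13$&$20-18$\\ \hline
$\dim\Pic_\QQ(\cK_g)$&6&7&7&8&9&11\\ \hline
\end{tabular}
\end{center}
For $g=6,7,12$, the list in the theorem is exactly $D_0,\dots,D_l$, and we are done.

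For $g=8,9,10$, the list omits one divisor $D_e$, with $e=5,8,6$ respectively. By the table, it suffices to show that $D_e$ lies in the span of the others. In the usual coordinates on $E_8$, consider the following vectors with $Q(h)=Q(h')=l$:
\begin{center}
\begin{tabular}{|c|c|c|l|l|}
\hline
$g$&$e$&$k_e$&$h$&$h'$\\ \hline
8&5&1&$(3,2,1,0,0,0,0,0)$&$(3,1,1,1,1,1,0,0)$\\ \hline
9&8&2&$(4,0,0,0,0,0,0,0)$&$(3,2,1,1,1,0,0,0)$\\ \hline
10&6&1&$(3,3,0,0,0,0,0,0)$&$(4,1,1,0,0,0,0,0)$\\ \hline
\end{tabular}
\end{center}
The coefficient $a(k_e,e)$ of $\phi_h$ counts the $x\in E_8$ with $Q(x)=k_e$ and $(x,h)=e$. We claim that it is nonzero for $h$ and zero for $h'$. For $g=8$, the root $(1,1,0,\dots,0)$ has product $5$ with $h$, while every root has product at most $4$ with $h'$. For $g=9$ and $g=10$, equality in the Cauchy-Schwarz inequality forces $x=h/2$ and $x=h/3$ respectively. These vectors lie in $E_8$, whereas $h'$ is primitive. This proves the claim.

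Eliminating $c_{0,0}$ between the relations \eqref{relation} for $\phi_h$ and $\phi_{h'}$, we obtain a relation among the $H_d$ in which $H_e$ has nonzero coefficient. We have $m_e=25/28,\ 1,\ 1$ in the three cases, so $m_e>1/4$. By \eqref{triangular}, $D_e$ occurs in no $H_d$ other than $H_e$. So this relation expresses $D_e$ in terms of the other $D_d$.
\end{proof}

\subsection{Further discussion}

\begin{remark}
For $g=12$, subtract the relations \eqref{relation} for the vectors $(3,3,2,0,0,0,0,0)$ and $(4,1,1,1,1,1,1,0)$. Counting the vectors of $E_8$ with $Q(x)\leq3$ gives
\[
3D^{12}_{8,2}-D^{12}_{9,2}-4D^{12}_{10,4}+2D^{12}_{11,4}+8D^{12}_{4,0}-5D^{12}_{5,0}+D^{12}_{6,0}=0 .
\]
This is the relation found by Peterson and recorded in \cite{GLT15}.
\end{remark}

\begin{remark}
By \eqref{iso}, all the inequalities leading to \eqref{bound} are equalities. So $\alpha\mapsto f$ is a bijection from $\cH_0$ onto $\cS$, and every form in $\cH$ represents a complex linear combination of NL divisors.
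\end{remark}

\end{document}
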